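# Bistable fronts in neural fields with inhibition: existence, nonexistence and multiplicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ermentrout and McLeod proved that the neural field equation $u_t=-u+K*S(u)$ has a unique monotone front between its two stable states when $K\ge0$. We remove the sign condition. For an even kernel of arbitrary shape and an arbitrary bistable firing rate, a front exists whenever the total inhibition $\int K^-$ is less than twice the energy difference of the two states. With no bound on the inhibition, a linearly stable state of lower energy invades as a front unless it borders a stationary pattern. Some condition is necessary: for the logistic rate and the standard Mexican hat, there is an open set of parameters on which both states are linearly stable and no front of any speed connects them. For Mexican hats of any strength and saturating rates, we prove nonperturbative existence and uniqueness results for fronts with monotone firing profile. Without that monotonicity, one equation can have infinitely many fronts with disconnected superthreshold regions. This answers a question of Dyson.

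## 1. Introduction

A *wave* of speed $c$ for $u_t=-u+K*S(u)$ is a bounded solution $u=U(x+ct)$, that is,
$$cU'+U=K*S(U)\quad\text{on }\mathbb R.\tag{1}$$
Throughout the paper we assume:

**(K)** $K\in W^{1,1}(\mathbb R)$ is even, $\int K=1$, and $\int|xK(x)|\,dx<\infty$.

Write $K=K^+-K^-$, and call $\kappa=\int K^-$ the *total inhibition*. Our bistability hypothesis is:

**(S)** $S:\mathbb R\to[0,1]$ is Lipschitz and nondecreasing. The function $S(u)-u$ has exactly three zeros $u_-<u_0<u_+$. It is negative on $(u_-,u_0)$ and positive on $(u_0,u_+)$.

A *front* is a wave with $U(\pm\infty)=u_\pm$. The energy difference of the two states is
$$A=\int_{u_-}^{u_+}(S(u)-u)\,du .$$
The substitution $U(x)\mapsto1-U(-x)$, $S(u)\mapsto 1-S(1-u)$ reverses the signs of $c$ and $A$, so it suffices to treat $A\ge0$. A fixed point $u$ of $S$ is *linearly stable* if $S$ is $C^1$ near $u$ and $S'(u)\max\hat K<1$.

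### 1.1 Earlier results

For $K\ge0$, Ermentrout and McLeod [11] proved existence and uniqueness of a monotone front, and Chen [6] proved global stability. Both arguments depend on positivity.

For kernels that change sign, the main results are as follows.

* For the Heaviside rate, Amari's method [1] gives explicit fronts that cross the threshold once. Zhang [17] and Dyson [8] proved existence and uniqueness in this class for Mexican hats and certain oscillatory kernels. Guo [12] treated a piecewise linear rate with a difference of exponentials as kernel.
* Dyson [9] treated Mexican hats and smooth symmetric rates that equal $0$ below $\theta$ and $1$ above $\theta+\tau$. He proved existence for $\tau$ below a kernel-dependent bound. For sufficiently small $\tau$ he proved uniqueness among fronts that increase through the threshold region. He left open uniqueness for larger $\tau$. He also asked whether fronts with disconnected superthreshold regions exist, noting that this is unsolved even for the Heaviside rate.
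* Bakker and Scheel [2] and Bakker and van den Berg [3] used a Lyapunov function and index theory to find heteroclinic waves of prescribed speed for general symmetric kernels. This detects waves attached to an unstable state. It does not give the connection between two stable states, whose speed is an unknown.

For related Allen–Cahn models with indefinite kernels, see Bates, Chen and Chmaj [4].

### 1.2 New results

**Theorem 1 (existence).** *Assume (K), (S) and $A>0$.*

*(a) For every $c_0>0$, either there is a front with speed $c\ge c_0$, or there is a wave of speed $c_0$ with $U(-\infty)=u_0$ and $U(+\infty)=u_+$.*

*(b) If $\kappa<2A$, a front exists. Every front satisfies $c\ge(2A-\kappa)/\|K'\|_1$.*

*(c) Let $\kappa$ be arbitrary and let $u_+$ be linearly stable. Then a front exists, or there is a nonconstant stationary solution with $U(+\infty)=u_+$.*

The condition in (b) involves the kernel only through $\kappa$. The kernel may change sign infinitely often, and $S$ need not be steep, symmetric or saturating. For the bistable rates of [9], the condition reads $\kappa<1-2\theta-\tau$.

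Next consider the standard model
$$S(u)=\frac1{1+e^{-\beta(u-\theta)}},\qquad K=(1+\gamma)G_1-\gamma G_\sigma,\qquad G_\sigma(x)=\frac{e^{-|x|/\sigma}}{2\sigma},\tag{2}$$
with $\beta>4$, $\sigma>1$ and $\gamma>0$. Hypothesis (S) holds for $\theta$ near $\frac12$. At $\theta=\frac12$ the two states have the same slope $s=S'(u_\pm)\in(0,1)$. They are linearly stable exactly for $\gamma<\gamma_T$, where the Turing threshold $\gamma_T$ is defined by $s\max\hat K=1$.

**Theorem 2 (nonexistence).** *Fix any $\beta>4$ and $\sigma>1$. For all $(\gamma,\theta)$ in a neighborhood of $(\gamma_T,\frac12)$, the model (2) has no front of any speed. In particular, on a nonempty open set of parameters both states are linearly stable and no front connects them.*

Here $\kappa\le\gamma$, and $\gamma_T$ is arbitrarily small when $\beta$ is near $4$ and $\sigma$ is large. So no absolute bound on the inhibition guarantees a front.

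The remaining theorems concern the setting of [9], with inhibition of any strength. We assume:

**(MH)** For some $M>0$, $K$ is strictly decreasing on $[0,M]$, $K(M)=0$, and $K<0$ on $(M,\infty)$.

Call $S$ *saturating* if it is the distribution function of a probability measure $\nu$ whose support has convex hull $[\theta,\theta+\tau]\subset(0,1)$. The case $\tau=0$ is the Heaviside rate. For saturating rates we put $u_-=0$, $u_+=1$ and do not require (S). Then $A=\frac12-\bar\theta$, where $\bar\theta$ is the mean of $\nu$.

A front is *simple* if $S(U)$ is nondecreasing. Its *width* $\Delta$ is the length of the interval $\{0<S(U)<1\}$. Put
$$K_c(x)=\int_0^\infty e^{-t}K(x-ct)\,dt .$$

**Theorem 3 (simple fronts).** *Assume (K) and (MH). Let $S$ be Lipschitz and saturating, with $A\ge0$. Up to translation:*

*(a) if $\tau\le\theta$, there is exactly one simple front;*

*(b) for any $\tau$, there is at most one simple front with $K_c(-\Delta)\ge0$.*

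The range in (a) is independent of the kernel, although it does not contain every case covered by [9]. The inequality in (b) holds for all fronts in the continuation range of [9]; see §4.2 there. Under (MH), that branch is therefore unique over its whole range.

**Theorem 4 (infinitely many fronts).** *Assume (K), (MH), and that $K$ is nondecreasing near $+\infty$. There are $\varepsilon_0,C>0$, depending only on $K$, with the following property. Let $S$ be saturating with $0\le\tau\le\varepsilon_0$ and $0<A\le\varepsilon_0$. Then for every $N\ge0$ there is a front for which $\{U>\theta\}$ has exactly $N+1$ components. Its speed satisfies*
$$\frac{A}{C(N+1)}\le c_N\le\frac{CA}{N+1}.$$

We do not address the dynamical stability of these fronts. We also leave open whether every Mexican hat admits a front for every saturating bistable rate.

**Notation.** We write $V=S(U)$ and $[t]_a^b=\min\{b,\max\{a,t\}\}$.

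## 2. A Lyapunov function

Every wave satisfies $U=K_c*V$ and $U'=K_c'*(V-\frac12)$. Hence
$$|U|\le\|K\|_1,\qquad |cU'|\le2\|K\|_1,\qquad |U'|\le\tfrac12\|K'\|_1 .\tag{3}$$
A *half-wave* is a continuous function that equals a constant in $[0,1]$ on some half-line $(-\infty,x_0]$ and solves (1), with $c>0$, on $(x_0,\infty)$. It satisfies the first two bounds in (3).

Let $S:\mathbb R\to[0,1]$ be Lipschitz and nondecreasing, and let $W$ be a primitive of $(u-S(u))S'(u)$. For bounded Lipschitz $U$, define
$$P(x)=\int_0^\infty K(r)\int_{x-r}^xV'(y)\,[V(y+r)-V(x)]\,dy\,dr,\qquad \mathcal L=P-W(U).$$
This is a form of the Lyapunov function of [2,3], and it localizes the speed identity of [11].

We have $|P|\le m_1\|V'\|_\infty$, where $m_1=\int_0^\infty r|K(r)|\,dr$. Also, $\mathcal L(x)$ passes to the limit when $U_n\to U$ locally uniformly with uniform sup and Lipschitz bounds. Indeed, $V_n'\to V'$ weak-$*$ in the inner integral, and dominated convergence applies to the outer one.

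**Lemma 5.** *Let $U$ be a wave or a half-wave.*

*(i) $\mathcal L'=cU'V'$ almost everywhere. If $U\to u$ at one end, then $\mathcal L\to-W(u)$ there.*

*(ii) If $c>0$ and $U$ has the same limit at both ends, then $U$ is constant.*

*(iii) If $c>0$ and $S$ has finitely many fixed points, then every wave tends to a fixed point at each end.*

*Proof.* The inner integral in $P$ has derivative $V'(x)[V(x+r)+V(x-r)-2V(x)]$. Thus $P'=V'(K*V-V)$, and $\mathcal L'=V'(K*V-U)=cU'V'$. The limits follow by applying the continuity property above to translates. This proves (i).

Note that $V'^2\le\operatorname{Lip}(S)\,U'V'$. In (ii), part (i) therefore shows that $V$ is constant. The equation then shows that $U$ is constant.

In (iii), boundedness of $\mathcal L$ gives $V'\in L^2$. Any limit of translates $U(\cdot+x_n)$ with $|x_n|\to\infty$ is then a wave with constant $V$, hence a constant fixed point. The set of limit values at each end is connected, so it is a single point. ∎

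Normalize $W(u_-)=0$. With $f=S-\mathrm{id}$ we have $W'=-f-ff'$, so $W(u)=-\int_{u_-}^uf$ at each fixed point $u$. In particular $W(u_+)=-A$, and every front satisfies
$$c\int U'V'\,dx=A,\qquad \int U'V'\,dx>0.\tag{4}$$

Under (S) we also have
$$W(u_0)>0,\qquad W\ge0\ \text{ on }(-\infty,u_0],\qquad W\ge-A\ \text{ on }[u_0,\infty).\tag{5}$$
A wave or half-wave from $u_-$ to $u_+$ with $c>0$ has $\mathcal L\ge0$. At a point where $U=u_0$, this gives $W(u_0)\le m_1\|V'\|_\infty$. By (3),
$$c\le c^*:=2m_1\operatorname{Lip}(S)\|K\|_1/W(u_0).\tag{6}$$

## 3. Proof of Theorem 1

For ordinary differential equations, it is a known principle that a bistable front appears when the connections from the middle state change with $c$. See [5] for related arguments for fourth-order equations. We obtain this alternative without a phase space.

### Part (a)

Fix $0<\delta<u_+-u_0$. For $0\le t\le1$ put
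$$S_t(u)=u_++t\left(S\big([u]_{u_+-\delta}^{u_++\delta}\big)-u_+\right).$$
By (S), $|S_t(u)-u_+|<|u-u_+|$ for $u\ne u_+$. So $u_+$ is the only fixed point of $S_t$.

For parameters $(t,r,b,c)$, consider continuous solutions of
$$\begin{gathered}U=b\ \text{ on }(-\infty,-r],\qquad cU'+U=K*V\ \text{ on }(-r,\infty),\\ V=S(U)\ \text{ on }(-\infty,0),\qquad V=S_t(U)\ \text{ on }[0,\infty).\end{gathered}\tag{7}$$
Given $R>0$, choose $c_1>c_0$ with $2\|K\|_1R/c_1<u_0-u_-$. Let $\lambda\in[0,1]$ parametrize the path that starts at $(t,r,b,c)=(0,0,u_+,c_0)$ and has four stages:

1. $t$ increases from $0$ to $1$;
2. $r$ increases from $0$ to $R$;
3. $b$ decreases from $u_+$ to $u_-$;
4. $c$ increases from $c_0$ to $c_1$.

**Step 1: uniform convergence at $+\infty$.** Solutions of (7) along this path tend to $u_+$ uniformly as $x\to+\infty$. To see this, take solutions $U_n$ and points $x_n\to\infty$. A subsequence of $U_n(\cdot+x_n)$ converges to a wave for some rate $S_t$, with speed in $[c_0,c_1]$. By Lemma 5(ii) and (iii), this wave is identically $u_+$.

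Choose $L$ so that all solutions satisfy $|U-u_+|<\delta$ on $[L,\infty)$.

**Step 2: a fixed point.** Let $\mathcal K$ be the set of functions bounded by $\|K\|_1$ with Lipschitz constant at most $2\|K\|_1/c_0$. It is convex, and compact for locally uniform convergence. Given $U\in\mathcal K$, compute $V$ from the second line of (7). Let $T_\lambda U\in\mathcal K$ solve the linear initial value problem in the first line. The map
$$(U,\lambda)\longmapsto\Big(T_\lambda U,\ \big[\lambda+\delta-\max_{[0,L]}|U-u_+|\big]_0^1\Big)$$
is continuous on $\mathcal K\times[0,1]$. By the Schauder–Tychonoff theorem it has a fixed point.

The fixed point cannot have $\lambda=0$, because there $U\equiv u_+$ and the map increases $\lambda$. It cannot have $\lambda=1$, because there $U(0)<u_0$ by the choice of $c_1$, and the map decreases $\lambda$. Therefore
$$\max_{[0,\infty)}|U-u_+|=\delta .$$
The truncation is thus inactive. So $U$ is a nonconstant half-wave with $U(+\infty)=u_+$, for the rate $S_t$ in stage 1 and for the rate $S$ in the other stages.

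**Step 3: locating the parameter.** Lemma 5(ii) excludes stages 1 and 2. In stage 3 we have $c=c_0$. In stage 4 we have $\mathcal L\ge0$, and $c_0\le c\le c^*$ by (6).

**Step 4: the limit $R\to\infty$.** Translate a point of $[0,\infty)$ where $|U-u_+|=\delta$ to the origin. Take a convergent subsequence along which the stage is fixed. The limit is a wave with $c\ge c_0$ such that
$$|U(0)-u_+|=\delta,\qquad |U-u_+|\le\delta\ \text{ on }[0,\infty).\tag{8}$$
It is nonconstant, because $u_+\pm\delta$ are not fixed points. By Lemma 5, $U(+\infty)=u_+$ and $U(-\infty)\in\{u_-,u_0\}$.

In stage 3 the speed is $c_0$, so either value of $U(-\infty)$ gives the assertion. In stage 4 the inequality $\mathcal L\ge0$ survives in the limit. Hence $W(U(-\infty))\le0$, and (5) gives $U(-\infty)=u_-$. ∎

### Part (b)

We show that every wave with $c\ge0$, $U(+\infty)=u_+$ and $\inf U\le u_0$ satisfies
$$c\,\|K'\|_1\ge2A-\kappa.\tag{9}$$
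Existence then follows from (a) with $c_0<(2A-\kappa)/\|K'\|_1$. The speed bound also follows, since fronts have $c>0$ by (4).

Introduce the monotone Lipschitz envelopes
$$\underline U(x)=\inf_{y\ge x}U(y),\qquad\overline U(x)=\sup_{y\ge x}U(y),$$
and put $\phi=u_+-S(\underline U)$ and $\psi=S(\overline U)-u_+$. These two functions decrease to $0$, and $-\phi\le V-u_+\le\psi$. Set
$$u_1=\inf U,\quad u_2=\sup U,\quad m=\phi(-\infty),\quad n=\psi(-\infty).$$
Then $m+n=S(u_2)-S(u_1)\le1$.

Each envelope is locally constant where it differs from $U$. So at almost every point where $\phi'\neq0$ we have $\underline U=U$, and (1) and (3) give
$$\tfrac c2\|K'\|_1\ \ge\ cU'\ \ge\ u_+-\underline U-K^+*\phi-K^-*\psi .$$
Likewise, at almost every point where $\psi'\ne0$,
$$\tfrac c2\|K'\|_1\ \ge\ -cU'\ \ge\ \overline U-u_+-K^+*\psi-K^-*\phi .$$
Multiply these inequalities by $|\phi'|$ and $|\psi'|$ respectively, integrate, and add.

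The local terms are
$$\int(u_+-\underline U)|\phi'|=W(u_1)+A+\frac{m^2}2,\qquad\int(\overline U-u_+)|\psi'|=W(u_2)+A+\frac{n^2}2 .$$
For any even $G\in L^1$, Fubini's theorem gives
$$\int(G*\phi)|\psi'|+\int(G*\psi)|\phi'|=\iint\Big(\int_{x-y}^\infty G+\int_{y-x}^\infty G\Big)|\psi'(x)||\phi'(y)|\,dx\,dy=mn\int G .$$
Apply this with $G=K^-$. Apply it also with $G=K^+$ to the pairs $(\phi,\phi)$ and $(\psi,\psi)$. The nonlocal terms then sum to $\frac{1+\kappa}2(m^2+n^2)+\kappa mn$. Using (5), we obtain
$$\tfrac c2\|K'\|_1(m+n)\ \ge\ W(u_1)+W(u_2)+2A-\tfrac\kappa2(m+n)^2\ \ge\ A-\tfrac\kappa2 .$$
This proves (9). ∎

### Part (c)

Suppose there is no front. By (a), there are waves from $u_0$ to $u_+$ with speeds tending to $0$. Translate them so that (8) holds, with $\delta$ small. By (3), a subsequence converges to a stationary solution satisfying (8), and this solution is nonconstant.

By Wiener's lemma, $I-S'(u_+)K*$ is invertible on $L^\infty$. So for small $\delta$, the only stationary solution that is everywhere within $\delta$ of $u_+$ is the constant. Applying this to limits of right translates gives $U(+\infty)=u_+$. ∎

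## 4. Proof of Theorem 2

The stationary equation for (2) is Hamiltonian; compare [10]. We show that near $(\gamma_T,\frac12)$, a set of invariant tori of positive measure surrounds the state $u_-$. The use of such tori at a Hamiltonian–Hopf point is classical; see [14]. A moving front can cross them, because it dissipates energy. We prove that crossing costs an amount of energy that is bounded below independently of $c$, whereas only $A$ is available.

Constants $C$ are uniform for $(\gamma,\theta)$ near $(\gamma_T,\frac12)$. A subscript $*$ refers to these critical parameters.

### 4.1 The Hamiltonian

For a wave, put $p=G_1*V$, $q=G_\sigma*V$ and $w=(1+\gamma)p-\gamma q$. Then
$$w=U+cU',\qquad p''=p-V,\qquad\sigma^2q''=q-V .$$
In the canonical variables $z=(p,q,(1+\gamma)p',-\gamma\sigma^2q')$, define
$$H=\tfrac{1+\gamma}2(p'^2-p^2)-\tfrac\gamma2(\sigma^2q'^2-q^2)+\Sigma(w),\qquad\Sigma'=S.$$
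Let $z_\pm=(u_\pm,u_\pm,0,0)$, and normalize $\Sigma$ so that $H(z_-)=0$. The Hamiltonian vector field $X_H$ is the system above with $V$ replaced by $S(w)$. By (3),
$$|z'-X_H(z)|\le C|c|.\tag{10}$$

Along a wave, $H(z)'=(S(w)-V)w'$. Differentiation then shows that, along a front,
$$H(z(x))=\Sigma(w)-\Sigma(U)-V\,(w-U)+c\int_{-\infty}^xU'V' .$$
By (3) and (4),
$$|H(z(x))|\le Cc^2+|A|.\tag{11}$$

### 4.2 The normal form

For $\xi,\eta\in\mathbb R^2\cong\mathbb C$, put $\Gamma=\xi_1\eta_2-\xi_2\eta_1$.

**Lemma 6.** *There is $\omega>0$ with the following property. For every $N\ge5$ there are analytic canonical coordinates $(\xi,\eta)$ centered at $z_-$ in which, for one choice of sign,*
$$\pm H_*=\omega\Gamma+\tfrac12|\eta|^2+Z(|\xi|^2,\Gamma)+O(|(\xi,\eta)|^N).$$
*Here $Z$ is a polynomial with no constant or linear terms, and its $|\xi|^4$ term is $\frac D4|\xi|^4$ with $D>0$.*

*Proof.* We have
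$$\hat K(k)=\frac{1+\gamma}{1+k^2}-\frac\gamma{1+\sigma^2k^2}>0.$$
At $\gamma_T$, the function $1-s\hat K$ is nonnegative and vanishes at some $\omega>0$. Hence
$$(1+k^2)(1+\sigma^2k^2)(1-s\hat K(k))=\sigma^2(k^2-\omega^2)^2 .\tag{12}$$
The linearization at $z_-$ therefore has double eigenvalues $\pm i\omega$. An eigenvector is determined by its $w$-component, so these eigenvalues are not semisimple. Apart from the sign of $D$, the lemma is now the standard normal form theorem for this resonance [13,16].

To find the sign, we compute small periodic orbits in two ways.

First seek stationary solutions $U=u_-+\phi(kx)$, with $\phi$ even and $2\pi$-periodic and $k$ near $\omega$. Put $s_j=S^{(j)}(u_-)$. By (12), Lyapunov–Schmidt reduction solves for all Fourier modes but the first:
$$\phi(y)=a\cos y+a^2(\phi_0+\phi_2\cos2y)+O(a^3),\qquad\phi_j=\frac{s_2}4\,\frac{\hat K(jk)}{1-s\hat K(jk)} .$$
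The remaining equation is
$$\frac1{\hat K(k)}-s=\Lambda(k)a^2+O(a^3),\qquad\Lambda=\frac{s_3}8+s_2\phi_0+\frac{s_2\phi_2}2 .\tag{13}$$
With $m=1-2u_-\in(0,1)$, the logistic function gives
$$s=\tfrac\beta4(1-m^2)>1-m^2,\qquad s_2=\beta sm,\qquad s_3=\tfrac12\beta^2s(3m^2-1).$$
Since $s_2\phi_2\ge0$,
$$\Lambda\ge\frac{\beta^2s}{16}\Big(3m^2-1+\frac{4m^2s}{1-s}\Big)>\frac{\beta^2s}{16}(3-m^2)>0 .$$
The left side of (13) has a nondegenerate minimum, equal to $0$, at $\omega$. So for each small $a>0$ there is a solution with $k-\omega\asymp a$.

Now view these orbits in the normal form coordinates, reversing $x$ if the sign is negative. To first order they lie in the eigenspace $\eta=0$. Thus
$$\xi=\hat\xi e^{ikx}+O(a^2),\qquad|\hat\xi|\asymp a,\qquad\eta=O(a^2),$$
where a hat denotes the Fourier coefficient of $e^{ikx}$. Hamilton's equations read
$$\xi'=i\omega\xi+\eta+O(a^3),\qquad\eta'=i\omega\eta-D|\xi|^2\xi+O(a^4).$$
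Taking Fourier coefficients and eliminating $\hat\eta$ gives $(k-\omega)^2=D|\hat\xi|^2+O(a^3)$. Hence $D>0$. ∎

### 4.3 The barrier

We use Pöschel's theorem [15] in the following form.

**KAM theorem.** *There is an integer $r$ with the following property. Let $B'\Subset B\subset\mathbb R^2$ be open discs. Let $g_0$ be real analytic near $\overline B$, with $\nabla g_0$ a diffeomorphism there, and fix a small $\alpha>0$. For every smooth Hamiltonian $g$ on $B\times\mathbb T^2$ sufficiently $C^r$-close to $g_0$, there is a $C^1$ map $\Omega:B'\times\mathbb T^2\to\mathbb R^2$ such that:*

* *$\Omega\to\nabla g_0$ in $C^1$ as $g\to g_0$ in $C^r$;*
* *$\Omega$ is constant along any orbit in $B'\times\mathbb T^2$ through a point where $|k\cdot\Omega|\ge\alpha|k|^{-2}$ for all $k\in\mathbb Z^2\setminus\{0\}$.*

The map $\Omega$ is the frequency component of the inverse of Pöschel's conjugating diffeomorphism.

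**Lemma 7.** *There are $\varepsilon,b>0$ and a compact set $\mathcal S\subset\mathbb R^4$, containing no equilibrium of $X_{H_*}$, with the following property. Let $(\gamma,\theta)$ be within $\varepsilon$ of $(\gamma_T,\frac12)$. Let $z$ be a $C^1$ curve with $z(\pm\infty)=z_\pm$ and $|H(z)|\le\varepsilon$. Then $z$ lies in $\mathcal S$ on some interval $[x_1,x_2]$ for which*
$$\int_{x_1}^{x_2}|z'-X_H(z)|\,dx\ge b .$$

*Proof.* **Scaling.** Take $N=r+5$ in Lemma 6. For a large integer $n$, substitute $(\xi/n,\eta/n^2)$ for $(\xi,\eta)$, and put $h=\pm n^4H$. This multiplies the symplectic form and the Hamiltonian by constants, so it preserves orbits. On $\{E\le2\}$,
$$h_*=n\omega\Gamma+E+n^{-1}Z_n(|\xi|^2,\Gamma)+n^{4-N}R_n,\qquad E=\tfrac12|\eta|^2+\tfrac D4|\xi|^4 .\tag{14}$$
The functions $Z_n$ and $R_n$ are bounded in every $C^k$, uniformly in $n$. Since $D>0$, the set $\{E\le2\}$ is a compact neighborhood of $z_-$. For large $n$ it excludes $z_+$.

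**Action–angle variables.** The functions $\Gamma$ and $E$ Poisson commute. The level set $\{\Gamma=0,\ E=1\}$ consists of the points $e^{i\varphi}(\xi_0,\eta_0)$ with $\xi_0,\eta_0$ real and $E(\xi_0,\eta_0)=1$. It is therefore compact and connected. On it, the two Hamiltonian fields $(i\xi,i\eta)$ and $(\eta,-D|\xi|^2\xi)$ are nonzero and orthogonal.

The Liouville–Arnold theorem gives action–angle variables $(\Gamma,I,\varphi,\psi)$ on the set where $(\Gamma,E)$ is near $(0,1)$. We may use $\Gamma$ as an action because it generates a free circle action of period $2\pi$.

The dilation $(\xi,\eta)\mapsto(\lambda\xi,\lambda^2\eta)$ multiplies actions by $\lambda^3$ and $E$ by $\lambda^4$. Hence, as a function of the actions, $E(0,I)=(I/I_0)^{4/3}$ for some $I_0>0$.

**Passing to a cover.** Put $\varphi=n\vartheta$ and $\Gamma=J/n$, with $\vartheta$ taken modulo $2\pi$. This is a symplectic $n$-fold covering. Let $B'\Subset B$ be small discs centered at $(J,I)=(-1/\omega,I_0)$.

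In (14), only $R_n$ depends on $\varphi$. Its contribution on $B\times\mathbb T^2$ is $O(n^{4-N+r})=O(1/n)$ in $C^r$. Therefore
$$h_*\longrightarrow h_0:=\omega J+(I/I_0)^{4/3}\quad\text{in }C^r(B\times\mathbb T^2)\text{ as }n\to\infty .$$
The Hessian of $g_0=e^{h_0}$ has determinant $e^{2h_0}\omega^2\partial_I^2h_0\ne0$. So the KAM theorem applies to $g=e^h$, which has the same orbits as $h$. We first fix $n$ large. We then take $(\gamma,\theta)$ close to $(\gamma_T,\frac12)$, keeping the same coordinates.

**A Lipschitz first integral.** The choices of $\varepsilon_1$, $\mathcal C$ and $\alpha$ below do not depend on $n$. Choose a small $\varepsilon_1\in(0,\frac12)$ such that the arc
$$\{h_0=0,\ |E(0,I)-1|\le\varepsilon_1\}$$
lies in $B'$. The unperturbed frequency ratio $\varrho(I)=\partial_Ih_0/\omega$ is strictly increasing. In the interval $\varrho(\{|E(0,I)-1|\le\varepsilon_1/2\})$, choose a compact set $\mathcal C$ of positive measure whose points satisfy
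$$|k_1+k_2\varrho|\ge\alpha'|k|^{-2}\quad\text{for all }k\ne0,$$
with one constant $\alpha'>0$. The component $\Omega_1$ is bounded below. So for small $\alpha$, every $\Omega$ with $\Omega_2/\Omega_1\in\mathcal C$ satisfies the Diophantine condition of the KAM theorem. Define
$$F=\chi(\Omega_2/\Omega_1),\qquad\chi(\varrho)=|\mathcal C\cap(-\infty,\varrho]|\,/\,|\mathcal C| .$$

The function $F$ is Lipschitz, uniformly in the parameters. It is constant along orbits in $B'\times\mathbb T^2$. Indeed, along an orbit the ratio $\Omega_2/\Omega_1$ either is a constant in $\mathcal C$ or stays in one component of $\mathbb R\setminus\mathcal C$.

**Crossing.** Let $\mathcal S=\{|E-1|\le\varepsilon_1,\ |h_*|\le\varepsilon_2\}$. On $\mathcal S$, formula (14) gives $\omega J=-E+O(\varepsilon_2+1/n)$. For small $\varepsilon_2$ and large $n$, the actions $(J,I)$ are therefore close to the arc above and lie in $B'$. Moreover, on the lift of $\mathcal S$,
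$$F=0\ \text{ where }E=1-\varepsilon_1,\qquad F=1\ \text{ where }E=1+\varepsilon_1 .$$
The set $\mathcal S$ contains no equilibrium, since $\partial_Jh_*$ is close to $\omega$ there.

For small $\varepsilon$, the curve $z$ starts in $\{E<\frac12\}$ and eventually leaves $\{E\le2\}$. While it is in $\{E\le2\}$, it satisfies $|h_*|\le\varepsilon_2$. So it passes through $\mathcal S$ from $E=1-\varepsilon_1$ to $E=1+\varepsilon_1$ on some interval $[x_1,x_2]$.

Lift this piece to the cover. Since $F$ is a Lipschitz first integral, comparison with the exact flow gives
$$\Big|\frac d{dx}F(z)\Big|\le C\,|z'-X_H(z)|\quad\text{almost everywhere.}$$
Since $F$ changes by $1$, integration proves the lemma. ∎

### 4.4 Conclusion

Suppose fronts exist along a sequence $(\gamma,\theta)\to(\gamma_T,\frac12)$. Then $A\to0$. By symmetry we may take $c\ge0$, and $c$ is bounded by (6). Since $S'$ is bounded below on $[-\|K\|_1,\|K\|_1]$, identity (4) gives
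$$c\int U'^2\le CA .\tag{15}$$

Let $\mathcal S'$ be any compact set containing no equilibrium of $X_{H_*}$. We claim that there is $b'>0$ such that, far along the sequence,
$$z(x)\in\mathcal S'\quad\Longrightarrow\quad\int_x^{x+1}U'^2\ge b' .\tag{16}$$
If not, translation and (3) produce a wave at the critical parameters with $z(0)\in\mathcal S'$ and $U$ constant on $[0,1]$. On that interval, $V$ and $w=U$ are constant. The function $p-V$ is a combination of $e^{\pm x}$, and $q-V$ is a combination of $e^{\pm x/\sigma}$. Also
$$(1+\gamma)(p-V)-\gamma(q-V)=w-V .$$
Linear independence forces $p=q=V=w$. So $z(0)$ is an equilibrium, a contradiction.

Apply (16) first to a small sphere around $z_-$. With (15), it gives $c\to0$. By (11), Lemma 7 then applies to the fronts.

Now apply (16) to $\mathcal S$. Integrating over $[x_1,x_2]$ gives $b'(x_2-x_1)\le\int U'^2$. By (10) and (15),
$$b\le Cc\,(x_2-x_1)\le\frac C{b'}\,c\int U'^2\le C'A\longrightarrow0 .$$
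This contradiction proves Theorem 2. ∎

## 5. Proof of Theorem 3

In this section and the next, we describe a profile by the positions of its level sets, as in Coombes and Schmidt [7].

Let $\Phi_c(x)=\int_{-\infty}^xK_c$ and $\Phi=\Phi_0$. By (MH) there is a unique $\ell\in(0,M)$ with $\Phi(\ell)=1$. The function $\Phi$ is negative on $(-\infty,-\ell)$, increases from $0$ to $1$ on $[-\ell,\ell]$, and exceeds $1$ on $(\ell,\infty)$. Put $F_c=[\Phi_c]_0^1$.

**Lemma 8.** *Let $c\ge0$.*

*(i) $K_c>0$ wherever $0\le\Phi_c\le1$. Hence $F_c$ is nondecreasing.*

*(ii) If $\Delta\geq 0$ and $K_c(-\Delta)\ge0$, then $\Delta\le M$ and $K_c>0$ on $(-\Delta,M)$.*

*(iii) If $\Phi_c(0)>0$, there is $d_c\in(0,\ell]$ with $\Phi_c(-d_c)=0$. Moreover $F_c=\Phi_c$ on $[-d_c,\ell]$, and*
$$F_c(z)-F_c(-y)\ge\Phi_c(0)\qquad\text{whenever }y,z\ge0,\ y+z\ge d_c .\tag{17}$$

*Proof.* Parts (i) and (ii) are clear for $c=0$, so let $c>0$ for these.

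Suppose $\Phi_c(x)=\lambda\in[0,1]$. If $\Phi(x)\le\lambda$, then $\Phi<\lambda$ on $(-\infty,x)$, and averaging gives $\Phi_c(x)<\lambda$. Hence $cK_c(x)=\Phi(x)-\lambda>0$. This proves (i).

For (ii), note that $K_c<0$ on $(-\infty,-M]$ and that $e^{x/c}K_c$ is strictly increasing on $[-M,M]$.

The first assertions of (iii) follow from (i), since $\Phi_c(-\ell)\le0$ and $\Phi_c\le1$ on $(-\infty,\ell]$.

To prove (17), let $|x|\le t\le M$. We have $K_c(-t)\le K(t)$, and $K\ge K(t)$ on $[-t,x]$. The value $K_c(x)$ is an average of $K_c(-t)$ and of values of $K$ on $[-t,x]$. Hence $K_c(x)\ge K_c(-t)$.

By monotonicity, it suffices to prove (17) when $y+z=d_c$. In that case
$$\Phi_c(z)-\Phi_c(0)=\int_0^zK_c(x)\,dx\ge\int_0^zK_c(-y-x)\,dx=\Phi_c(-y).\qquad∎$$

A simple front has $c\ge0$ by (4). It has the form $U=\Phi_c*\mu$, where $\mu=dV$ is a nonatomic probability measure. Translate so that the support of $\mu$ has convex hull $[0,\Delta]$. Then $U(0)=\theta$, $U(\Delta)=\theta+\tau$, and $U\le\theta$ on $(-\infty,0]$.

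### Part (b)

Take two such fronts with $K_{c_i}(-\Delta_i)\ge0$ and $c_1\le c_2$. By Lemma 8(ii), $U_i'=K_{c_i}*\mu_i>0$ on $(0,\Delta_i)$. Let $X_i:[\theta,\theta+\tau]\to[0,\Delta_i]$ be the inverse of $U_i$. Then $\mu_i$ is the image of $\nu$ under $X_i$.

Let $u$ maximize $X_1-X_2$. For every $v$,
$$-\Delta_2\le X_2(u)-X_2(v)\le X_1(u)-X_1(v)\le M .$$
The function $\Phi_{c_2}$ is strictly increasing on $[-\Delta_2,M]$. Therefore
$$u=\int\Phi_{c_2}(X_2(u)-X_2(v))\,d\nu(v)\le(\Phi_{c_2}*\mu_1)(X_1(u)).\tag{18}$$

Suppose $c_1<c_2$. Since $K*V_1=U_1+c_1U_1'$, we have for $x\in[0,\Delta_1]$
$$(\Phi_{c_2}*\mu_1)(x)=\frac{c_1}{c_2}U_1(x)+\Big(1-\frac{c_1}{c_2}\Big)\int_0^\infty e^{-t}U_1(x-c_2t)\,dt<U_1(x).$$
At $x=X_1(u)$ this contradicts (18).

So $c_1=c_2$, and equality holds in (18). Then $X_1-X_2$ is constant $\nu$-almost everywhere, and the two fronts are translates of each other. ∎

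### Part (a)

Assume $\tau\le\theta$.

**A width bound.** Let $\mu$ be a nonatomic probability measure whose support has convex hull $[0,\Delta]$. Put $G=F_c*\mu$. Then
$$G(0)\ge\theta\ \text{ and }\ G(\Delta)\le\theta+\tau\quad\Longrightarrow\quad\Delta<d_c .\tag{19}$$
Indeed, $G(0)\ge\theta$ and Lemma 8(i) give $\Phi_c(0)>\theta$. If $\Delta\ge d_c$, then (17) gives $\tau\ge G(\Delta)-G(0)>\theta$, a contradiction.

Note also that $\Phi_c\le F_c$ on $(-\infty,0]$. When $\Phi_c(0)>0$, we have $\Phi_c\ge F_c$ on $[0,\infty)$.

**Uniqueness.** For a simple front, these comparisons give $G(0)\ge U(0)=\theta$, and then $G(\Delta)\le U(\Delta)=\theta+\tau$. By (19) and Lemma 8(i), $K_c(-\Delta)>0$. So part (b) applies.

**Existence.** We have $\Phi_0(0)=\frac12>\theta$, and $\Phi_c(0)\to0$ as $c\to\infty$. Let $\bar c$ be the least $c$ with $\Phi_c(0)=\theta$. For a probability measure $\mu$ on $[0,\ell]$ and $c\in[0,\bar c]$, put
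$$G=F_c*\mu,\qquad h=G(0)-\theta,\qquad\mu^{\rm new}=d\big(S(G-h)\big),\qquad c^{\rm new}=[c+h]_0^{\bar c}.$$
By (17), $G(\ell)-G(0)\ge\theta\ge\tau$. So $\mu^{\rm new}$ is a probability measure on $[0,\ell]$. The map is continuous for weak convergence, and it has a fixed point by the Schauder–Tychonoff theorem.

At the fixed point $h=0$, for the following reasons.

* If $h>0$, then $c=\bar c$. This gives $G(0)\le\Phi_{\bar c}(0)=\theta$, a contradiction.
* If $h<0$, then $c=0$. Since $F_0(x)+F_0(-x)=1$, this gives $\frac12=\int G\,d\mu=\bar\theta+h<\frac12$, a contradiction.

Thus $\mu=d(S(G))$. After translation, (19) gives $\Delta<d_c$. Hence $U=\Phi_c*\mu$ equals $G$ on $[0,\Delta]$. To the left of this interval $U\le G\le\theta$, and to the right $U\ge G\ge\theta+\tau$. So $S(U)=S(G)$, and $U$ is a simple front. ∎

## 6. Proof of Theorem 4

The front will push a train of $N$ bumps ahead of it. The force is transmitted from each bump to the next by the inhibitory tail of $K$.

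The building block is Amari's bump [1], $B(x)=\Phi(x)-\Phi(x-\ell)$. It satisfies $B(0)=B(\ell)=\frac12$ and is strictly concave on $[0,\ell]$. Outside that interval it is below $\frac12$, because $K(y+t)<K(y)$ for $y\in[0,\ell]$ and $t>0$. Also $B(\pm\infty)=0$ and
$$B'(0)=-B'(\ell)=K(0)-K(\ell)=:2d>0 .$$

**The unknowns.** We choose $\delta$ small, then $R$ large, then $\varepsilon_0$ small, all independently of $N$. The number $R_N$ is chosen last. The unknowns are:

* points $x_0<\dots<x_{2N}=0$, described by the widths $\ell_j=x_{2j-1}-x_{2j-2}\in[\ell-\delta,\ell+\delta]$ and the gaps $g_j=x_{2j}-x_{2j-1}\in[R,R_N]$, for $1\le j\le N$;
* nondecreasing functions $\xi_0,\dots,\xi_{2N}$ on $[\theta,\theta+\tau]$, with $\xi_i(\theta)=0$ and Lipschitz constant at most $1/d$;
* a speed $c\in[0,A/d]$.

They range over a compact convex set. Put
$$X_i=x_i+(-1)^i\xi_i,\qquad V(x)=\sum_{i=0}^{2N}(-1)^i\,\nu\{u:X_i(u)<x\},\qquad U=K_c*V .$$

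**Uniform estimates.** Let $\delta$, $1/R$ and $\varepsilon_0$ tend to $0$. Then:

* on $|x-x_{2j}|\le R/2$ with $j<N$, $U$ is $C^1$-close to $B(\cdot-x_{2j})$;
* on $[-R/2,\infty)$, $U$ is $C^1$-close to $\Phi$;
* elsewhere, $U$ is close to $0$.

These estimates are uniform in $N$ and $R_N$. Indeed, $0\le V\le1$ and $K_c\to K$ in $W^{1,1}$. All distant parts of $V$ together contribute at most $\int_{|y|\ge R/2-2\ell}(|K_c|+|K_c'|)$. Each nearby part differs from the corresponding indicator function on a set of measure at most $\delta+2\tau/d$.

Both $\theta$ and $\theta+\tau$ are within $2\varepsilon_0$ of $\frac12$. So for a small fixed $\rho<\ell/4$, we can arrange $\delta<\rho/2$, $\varepsilon_0<d\rho$, and the following three properties.

1. $d\le(-1)^iU'\le\|K'\|_1$ on each window $|x-x_i|\le\rho$.
2. Outside the windows, $U>\theta+\tau$ on $\bigcup_j[x_{2j-2},x_{2j-1}]\cup[0,\infty)$, and $U<\theta$ elsewhere.
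3. If $\ell_j=\ell\pm\delta$, then $\pm(U(x_{2j-2})-\theta)>0$.

For property 3, note that with $\delta$ fixed, $U(x_{2j-2})-\theta$ approaches $\Phi(\ell_j)-1$ as $1/R,\varepsilon_0\to0$.

**The forces.** Define
$$m_i=\int|U'(X_i)|\,d\nu\in[d,\|K'\|_1],\qquad\Pi_j=\int_{y<x_{2j-1}}\int_{z>x_{2j}}K'(z-y)V(y)V(z)\,dz\,dy .$$
The kernel is eventually nondecreasing and is not eventually constant. So $R$ can be chosen arbitrarily large with $K'\ge0$ on $[R,\infty)$ and
$$\pi_R:=\int_{\ell/4}^{\ell/2}\int_{\ell/4}^{\ell/2}K'(R+y+z)\,dy\,dz>0 .$$
Take $\varepsilon_0<\pi_R$. Then, for $R_N$ sufficiently large,
$$\begin{aligned}g_j=R&\ \Longrightarrow\ \Pi_j\ge\pi_R>A,\\ g_j=R_N&\ \Longrightarrow\ \Pi_j\le\int_{R_N}^\infty|K|<\frac{Ad}{(2N+1)\|K'\|_1}.\end{aligned}\tag{20}$$

**The fixed point.** By property 1, there is a unique $\xi_i^{\rm new}(u)\in[0,\rho]$ with
$$U\big(x_i+(-1)^i\xi_i^{\rm new}(u)\big)=U(x_i)+u-\theta ,$$
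and $\xi_i^{\rm new}$ is admissible. Set
$$c^{\rm new}=\frac A{\sum_im_i},\qquad\ell_j^{\rm new}=\big[\ell_j+\theta-U(x_{2j-2})\big]_{\ell-\delta}^{\ell+\delta},\qquad g_j^{\rm new}=\Big[g_j+\Pi_j-c^{\rm new}\sum_{i<2j}m_i\Big]_R^{R_N}.$$
This map is continuous, so Schauder's theorem gives a fixed point. By property 3 and (20), no width or gap of the fixed point is at an endpoint of its range. Therefore
$$U(x_{2j-2})=\theta,\qquad\Pi_j=c\sum_{i<2j}m_i\quad(1\le j\le N),\qquad c\sum_{i=0}^{2N}m_i=A .\tag{21}$$

**The remaining threshold conditions.** Let $V_j=V\mathbf 1_{(-\infty,x_{2j-1}]}$. Integrate by parts. Since $K'$ is odd, the self-interaction of $V_j$ vanishes, and
$$\int(K*V)\,dV_j=\Pi_j .$$
On the other hand, $K*V=cU'+U$ and $U(X_i(u))=U(x_i)+u-\theta$. Hence
$$\int(K*V)\,dV_j=c\sum_{i<2j}m_i+\sum_{i<2j}(-1)^iU(x_i).$$
By (21), the last sum vanishes for every $j$. So $U(x_i)=\theta$ for all $i<2N$.

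Finally, $\Phi(x)+\Phi(-x)=1$ and $\int dV=1$ give
$$\tfrac12=\iint\Phi(x-y)\,dV(y)\,dV(x)=\int(cU'+U)\,dV=A+U(x_{2N})+\bar\theta-\theta .$$
Since $A=\frac12-\bar\theta$, we get $U(x_{2N})=\theta$ as well.

Thus $U(X_i(u))=u$ for all $i$ and $u$. By properties 1 and 2, $V=S(U)$ almost everywhere. So $U$ is a front, and
$$\{U>\theta\}=\bigcup_{j=1}^N(x_{2j-2},x_{2j-1})\cup(0,\infty).$$
The speed bounds follow from (21) and $d\le m_i\le\|K'\|_1$. ∎

## References

1. S. Amari, *Dynamics of pattern formation in lateral-inhibition type neural fields*, Biol. Cybern. 27 (1977).
2. B. Bakker and A. Scheel, *Spatial Hamiltonian identities for nonlocally coupled systems*, Forum Math. Sigma 6 (2018); arXiv:1712.08912.
3. B. H. Bakker and J. B. van den Berg, *Large fronts in nonlocally coupled systems using Conley–Floer homology*, arXiv:1907.03861.
4. P. W. Bates, X. Chen and A. Chmaj, *Traveling waves of bistable dynamics on a lattice*, SIAM J. Math. Anal. 35 (2003); *Heteroclinic solutions of a van der Waals model with indefinite nonlocal interactions*, Calc. Var. Partial Differential Equations 24 (2005).
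5. J. B. van den Berg, J. Hulshof and R. C. Vandervorst, *Travelling waves for fourth order parabolic equations*, SIAM J. Math. Anal. 32 (2001).
6. X. Chen, *Existence, uniqueness, and asymptotic stability of traveling waves in nonlocal evolution equations*, Adv. Differential Equations 2 (1997).
7. S. Coombes and H. Schmidt, *Neural fields with sigmoidal firing rates: approximate solutions*, Discrete Contin. Dyn. Syst. 28 (2010).
8. A. Dyson, *Traveling wave solutions to a neural field model with oscillatory synaptic coupling types*, Math. Biosci. Eng. 16 (2019); arXiv:1803.01380.
9. A. Dyson, *Existence and uniqueness of traveling fronts in lateral inhibition neural fields with sigmoidal firing rates*, SIAM J. Appl. Dyn. Syst. 19 (2020); arXiv:1810.05142.
10. A. J. Elvin, C. R. Laing, R. I. McLachlan and M. G. Roberts, *Exploiting the Hamiltonian structure of a neural field model*, Physica D 239 (2010).
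11. G. B. Ermentrout and J. B. McLeod, *Existence and uniqueness of travelling waves for a neural network*, Proc. Roy. Soc. Edinburgh Sect. A 123 (1993).
12. Y. Guo, *Existence and stability of traveling fronts in a lateral inhibition neural network*, SIAM J. Appl. Dyn. Syst. 11 (2012).
13. K. R. Meyer, G. R. Hall and D. Offin, *Introduction to Hamiltonian Dynamical Systems and the N-Body Problem*, 2nd ed., Springer, 2009.
14. K. R. Meyer, J. F. Palacián and P. Yanguas, *Stability of a Hamiltonian system in a limiting case*, Regul. Chaotic Dyn. 17 (2012).
15. J. Pöschel, *Integrability of Hamiltonian systems on Cantor sets*, Comm. Pure Appl. Math. 35 (1982).
16. J.-C. van der Meer, *The Hamiltonian Hopf Bifurcation*, Lecture Notes in Math. 1160, Springer, 1985.
17. L. Zhang, *How do synaptic coupling and spatial temporal delay influence traveling waves in nonlinear nonlocal neuronal networks?*, SIAM J. Appl. Dyn. Syst. 6 (2007).
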